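\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,enumerate,geometry}

\newtheorem{theo}{Theorem}[section]
\newtheorem{proposi}[theo]{Proposition}
\newtheorem{lemma}[theo]{Lemma}
\theoremstyle{definition}
\newtheorem{defini}[theo]{Definition}
\newtheorem{rem}[theo]{Remark}

\newcommand{\RM}{\mathbb R}
\newcommand{\CM}{\mathbb C}
\newcommand{\ZM}{\mathbb Z}
\newcommand{\QM}{\mathbb Q}
\newcommand{\Aa}{\mathcal A}
\newcommand{\Bb}{\mathcal B}
\newcommand{\Cc}{\mathcal C}
\newcommand{\Dd}{\mathcal D}
\newcommand{\Ee}{\mathcal E}
\newcommand{\Hh}{\mathcal H}
\newcommand{\Ll}{\mathcal L}
\newcommand{\Nn}{\mathcal N}
\newcommand{\Oo}{\mathcal O}
\newcommand{\Tt}{\mathcal T}
\newcommand{\pp}{\mathfrak p}
\newcommand{\hk}{\mathfrak h}
\newcommand{\mm}{\mathsf m}
\newcommand{\ee}{\mathbf e}
\newcommand{\rtr}{\rho_{tr}}
\newcommand{\rlg}{\rho_{lg}}
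\newcommand{\dtr}{\delta^{tr}}
\newcommand{\dlg}{\delta^{lg}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\TR}{Tr}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\mean}{mean}

\title{Dirichlet forms on Pisot substitution tiling spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Kellendonk and Savinien obtained a Laplacian on a Pisot substitution tiling space from a spectral triple. They assumed pure discrete spectrum and a non-resonance condition on the conjugates of the dilation factor. We remove both assumptions. For every irrational Pisot dilation there is a largest self-similar dense algebra, containing the dynamical eigenfunctions, on which the quadratic form of the triple is closable. On this algebra the form is an explicit Sobolev energy. Its Laplacian commutes with translations if and only if the spectrum is pure discrete. It has compact resolvent if and only if the dilation is a quadratic unit or a cubic unit with non-real conjugates, and its Weyl law then gives the coincidence rank.
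\end{abstract}

\tableofcontents

\section{Introduction}

A spectral triple \cite{Co} equips a compact space with a derivative, the commutator with the Dirac operator $D$, and with an integral, the spectral state $\Tt$. Together they give the quadratic form
\[
Q(f,g)=\Tt\bigl([D,f]^*[D,g]\bigr).
\]
One would like its closure to be a Dirichlet form, whose generator is then a Laplacian. If the space has Cantor directions, both the existence and the value of this closure depend on the domain given to $Q$.

Kellendonk and Savinien \cite{KS} built such a triple for the tiling space $\Omega$ of a substitution $\Phi$ of $\RM^d$ with dilation factor $\theta$. It depends on a transversal scale $\rtr$ and a longitudinal scale $\rlg$. Their main theorem \cite[Theorem~4.12]{KS}, reviewed in \cite[Section~5]{JKS}, concerns an irrational Pisot number $\theta$ and the values
\begin{equation}\label{eq-par}
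\rtr=|\theta_2|,\qquad \rlg=\theta^{-1},
\end{equation}
where $\theta_2$ has the largest modulus among the other conjugates of $\theta$. They take the span of the dynamical eigenfunctions as domain, show that $Q$ is closable there, and compute its generator. They make two assumptions.
\begin{enumerate}[(A)]
\item The translation action on $\Omega$ has pure discrete spectrum.
\item The arguments of two distinct conjugates of modulus $|\theta_2|$ never differ by an element of $2\pi\ZM+2\pi\frac{\log|\theta_2|}{\log\theta}\ZM$.
\end{enumerate}
Assumption (A) can fail even when $\theta$ is the golden or the silver mean \cite{BFG,BG}, and the eigenfunctions then do not span a dense subspace. Assumption (B) is an instance of the four exponentials conjecture (Remark~\ref{rem-4exp}).

We remove both assumptions. We also show that self-similarity settles the choice of domain: all algebras which are compatible with the substitution and with the eigenfunctions lie in a single one. Assumption (A) then reappears as the exact condition for the Laplacian to be translation invariant.

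The main tool is a measurable flow on $\Omega$ along the stable direction of $\Phi$. It comes from the windows, or Rauzy fractals, of the substitution. The geometry behind it is classical \cite{Ra,SW,BKw,MT}, and we give short proofs of what we need in arbitrary dimension. The stable flow commutes with translations locally but not always globally, as in Nelson's well-known example \cite{Ne}.

Other Laplacians have been constructed for tilings. Those of \cite{PB,JS} act on the transversal and use the operator trace in place of the spectral state. The one of \cite{AHTT} acts on $\Omega$ but differentiates only along the orbits. We know of no earlier closability theorem for $Q$ which has a non-zero transversal part and does not assume (A).

\paragraph{Summary of results}
Let $\mu$ be the translation invariant probability measure on $\Omega$. Let $\Aa_0$ be the algebra of continuous functions which have bounded commutator with $D$.

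\begin{defini}\label{def-adm}
A $*$-subalgebra $\Dd\subset\Aa_0$ is \emph{admissible} if it is dense in $L^2(\Omega,\mu)$, contains the dynamical eigenfunctions, is invariant under $f\mapsto f\circ\Phi^{\pm1}$, and $Q$ is defined and closable on $\Dd$.
\end{defini}

Under (A) and (B), the domain of \cite{KS} is admissible. Section~\ref{sec-prelim} recalls the triple and computes its spectral state, with or without resonance. In Section~\ref{sec-pisot} we construct the stable flow. It includes an action of the space $V$, equal to $\RM^d$ or $\CM^d$, on which the substitution acts by $\theta_2$. Let $H^1$ be the Sobolev space of this action and of the translations. Section~\ref{sec-forms} contains our main theorem.

\medskip
\noindent{\bf Theorem} (Theorem~\ref{thm-main} in the main text.)
{\em Let $\theta$ be any irrational Pisot number and let the scales be given by \eqref{eq-par}. There is an admissible algebra $\Cc$ which contains every admissible algebra. It lies in $H^1$, and on it
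\[
Q(f,f)=\int_\Omega\bigl(q_{tr}(\nabla_{tr}f)+q_{lg}(\nabla_{lg}f)\bigr)\,d\mu ,
\]
where $q_{tr}$ and $q_{lg}$ are the positive definite forms \eqref{eq-qtr} and \eqref{eq-qlg}. The closure is a Dirichlet form, and the dynamical eigenfunctions are eigenvectors of its generator $\Delta$.}
\medskip

Section~\ref{sec-laplace} relates $\Delta$ to the dynamical spectrum. Let $c$ be the coincidence rank, that is, the almost sure number of points in a fibre over the maximal equicontinuous factor.

\medskip
\noindent{\bf Theorem} (Theorems~\ref{thm-inv} and~\ref{thm-weyl} in the main text.)
{\em
\begin{itemize}
\item $\Delta$ commutes with translations if and only if the spectrum is pure discrete. If it is not, then no translation invariant Dirichlet form on $L^2(\Omega,\mu)$ agrees with $Q$ on the dynamical eigenfunctions.
\item If $\theta$ is a quadratic unit, or a cubic unit with non-real conjugates, then $\Delta$ has compact resolvent, and the dynamical eigenfunctions account for the asymptotic proportion $1/c$ of its eigenvalues. For all other $\theta$ the spectrum of $-\Delta$ is $[0,\infty)$.
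\end{itemize}}

\section{Preliminaries for the spectral triple}\label{sec-prelim}

\subsection{Substitution tilings}

We keep the standing assumptions of \cite[Section~4]{KS}. The substitution $\Phi$ is primitive, aperiodic and of finite local complexity. It forces the border and fixes a tiling $x_0\in\Omega$; these two properties can be arranged by collaring and passing to a power. The facts in this subsection are standard, see \cite{AP,Ke,So97,KS}.

The translation action $T_ax=x-a$ is minimal and uniquely ergodic. The map $\Phi$ is a homeomorphism of $\Omega$ with $\Phi T_a=T_{\theta a}\Phi$. It preserves $\mu$ and is mixing.

Choose the prototiles $t_v$ among the tiles of $x_0$. Let $\Gamma_0$ be the group generated by the return vectors, that is, the vectors between two tiles of the same type in a tiling. It spans $\RM^d$ and $\theta\Gamma_0\subset\Gamma_0$. Every patch occurs in $x_0$, so $a-a'\in\Gamma_0$ whenever $t_v+a$ and $t_{v'}+a'$ belong to one tiling.

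The substitution graph has an edge $\eps:v\to v'$ for each tile $t_v+b_\eps$ of $\Phi(t_{v'})$. Note that $b_\eps\in\Gamma_0$. For a path $\gamma=\eps_1\cdots\eps_n$ put $b_\gamma=\sum_k\theta^{k-1}b_{\eps_k}$. Let $A_{vv'}$ be the number of edges $v\to v'$, let $L_v$ be the volume of $t_v$, and let $R_v$ be the number of tiles of type $v$ per unit volume. Then $L$ and $R$ are left and right Perron--Frobenius eigenvectors of $A$, and
\begin{equation}\label{eq-PF}
A^n_{vv'}\sim R_vL_{v'}\theta^{dn}.
\end{equation}

Let $\Xi_v$ be the set of tilings which contain $t_v$. The Robinson map identifies $\Xi_v$ homeomorphically with the space of infinite paths starting at $v$. If $\gamma:v\to v'$ has length $n$ and $\xi\in\Xi_{v'}$, then
\begin{equation}\label{eq-rob}
\gamma\xi=\Phi^n(\xi)-b_\gamma .
\end{equation}
Give the cylinder $[\gamma]$ the measure $\nu[\gamma]=\theta^{-dn}R_{v'}$. Then $\mu$ is the image of $du\otimes\nu$ under the continuous surjection
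\[
\bigsqcup_v t_v\times\Xi_v\to\Omega,\qquad (u,\xi)\mapsto\xi-u .
\]
Over the interiors of the tiles this map is an open embedding, and tile boundaries are Lebesgue null.

For a path $\gamma:v\to v'$ of length $2k$ we call $C_\gamma=\Phi^{-k}([\gamma]-t_v)$ a \emph{cell of order $k$}. In the coordinates $(u,\xi)$ it is the product of a microtile of order $k$ and a cylinder of length $k$. Its measure is $L_vR_{v'}\theta^{-2dk}$, and its diameter tends to zero uniformly as $k\to\infty$.

\subsection{The triple and its quadratic form}

The triple of \cite[Sections~4.3--4.5]{KS} is built from two finite sets $\Hh_{tr}$ and $\Hh_{lg}$ of horizontal edges, each closed under reversal. An edge $h\in\Hh_{tr}$ determines a vertex $v_h$ and two tilings $\xi_h$ and $\xi_h-r_h$ in $\Xi_{v_h}$. An edge $h'\in\Hh_{lg}$ determines a vertex $v_{h'}$ and two points $u_{h'}$ and $u_{h'}+a_{h'}$ in $t_{v_{h'}}$. They generate two graphs for each $v$.
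\begin{itemize}
\item The set $E^v_{tr}$ has an edge of level $n\ge1$ for each $h$ and each path $\gamma:v\to v_h$ of length $n-1$. It goes from $\gamma\xi_h$ to $\gamma\xi_h-\theta^{n-1}r_h$, in $\Xi_v$.
\item The set $E^v_{lg}$ has an edge of level $m\ge1$ for each $h'$ and each path $\gamma':v_{h'}\to v$ of length $m-1$. It goes from $u=\theta^{1-m}(b_{\gamma'}+u_{h'})$ to $u+\theta^{1-m}a_{h'}$, in $t_v$.
\end{itemize}
As in \cite{KS}, these graphs are assumed to be connected. The vertices of the second are dense in $t_v$, so the $a_{h'}$ span $\RM^d$. The vertices of the first are all the paths from $v$ which end by repeating a fixed loop. Hence the span of the $r_h$ contains all vectors between tiles of type $v$ in some arbitrarily large supertiles. So the $r_h$ span $\RM^d$ too.

The Hilbert space is $\ell^2(Y)$, with $Y=\bigsqcup_vE^v_{tr}\times E^v_{lg}$. An element $y\in Y$ is given by its level $(n,m)$, its type $(h,h')$ and the path $\gamma'\gamma$ of length $n+m-2$. A function $f\in C(\Omega)$ acts as multiplication by $f(x_y)$, where
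\begin{equation}\label{eq-xy}
x_y=\gamma\xi_h-u=\Phi^{1-m}(\gamma'\gamma\xi_h-u_{h'}).
\end{equation}
The Dirac operator is $D=D_{tr}\otimes1+\chi\otimes D_{lg}$. Here $D_{tr}$ and $D_{lg}$ reverse an edge and multiply by $\rtr^{-n}$ and $\rlg^{-m}$ respectively, and $\chi=\pm1$ according to the orientation of the transversal edge. So $D^2=\rtr^{-2n}+\rlg^{-2m}$. Put
\[
\dtr f(y)=\frac{f(x_y-\theta^{n-1}r_h)-f(x_y)}{\rtr^n},\qquad
\dlg f(y)=\frac{f(x_y-\theta^{1-m}a_{h'})-f(x_y)}{\rlg^m}.
\]
The two terms of $[D,f]$ send a basis vector to orthogonal vectors. Therefore $f\in\Aa_0$ if and only if $\dtr f$ and $\dlg f$ are bounded, and
\begin{equation}\label{eq-Q}
Q(f,g)=\lim_{z\downarrow z_0}\frac{\TR\bigl(|D|^{-z}[D,f]^*[D,g]\bigr)}{\TR|D|^{-z}}
=\lim_{z\downarrow z_0}\int_Y\bigl(\overline{\dtr f}\,\dtr g+\overline{\dlg f}\,\dlg g\bigr)\,d\Tt_z .
\end{equation}
Here $z_0$ is the spectral dimension, and $\Tt_z$ is the probability measure on $Y$ proportional to $(\rtr^{-2n}+\rlg^{-2m})^{-z/2}$. We say that $Q$ is defined on a subspace if this limit exists for all $f,g$ in it. The two summands give the forms $Q_{tr}$ and $Q_{lg}$.

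\subsection{Spectral state}

A \emph{limit state} is a weak-$*$ limit point $\Tt$ of the $\Tt_z$, as $z\downarrow z_0$, among the probability measures on the Stone--\v Cech compactification of $Y$. Bounded functions on $Y$, and the map $y\mapsto x_y$, extend continuously to this compactification. Set
\[
p_h=\frac{L_{v_h}}{\sum_{k\in\Hh_{tr}}L_{v_k}},\qquad
p_{h'}=\frac{R_{v_{h'}}}{\sum_{k\in\Hh_{lg}}R_{v_k}},\qquad
\ell=-\log\rtr,\qquad \ell'=-\log\rlg .
\]

\begin{lemma}\label{lem-state}
There are numbers $\eta(\alpha)$, $\alpha\in\RM$, such that every limit state $\Tt$ has the following properties.
\begin{enumerate}[(i)]
\item A bounded function on $Y$ which tends to $0$ as $\min(n,m)\to\infty$ vanishes $\Tt$-almost everywhere.
\item The image of $\Tt$ under $y\mapsto x_y$ is $\mu$. If $F\in L^1(\Omega,\mu)$ and $1_{h,h'}$ is the indicator function of a type, then
\[
\int F(x_y)\,e^{i(n-1)\alpha}\,1_{h,h'}\,d\Tt=\eta(\alpha)\,p_h\,p_{h'}\int F\,d\mu .
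\]
\end{enumerate}
One has $\eta(\alpha)=1$ if $\alpha\in2\pi\ZM$, and $|\eta(\alpha)|<1$ otherwise. If $\alpha\notin2\pi\ZM+2\pi\frac{\ell}{\ell'}\ZM$, then $\eta(\alpha)=0$.
\end{lemma}

\begin{proof}
Let $F$ be continuous. Fix a level $(n,m)$, a type $(h,h')$ and $k<\min(n,m)$. The $2k$ edges of $\gamma'\gamma$ around the junction determine a cell $C$ of order $k$ containing $x_y$. By \eqref{eq-PF}, the number of $y$ which give a prescribed cell $C$ is asymptotic to $R_{v_{h'}}L_{v_h}\theta^{d(n+m-2)}\mu(C)$ as $\min(n,m)\to\infty$. Summing over the $y$ of this level and type, we get
\begin{equation}\label{eq-equi}
\theta^{-d(n+m-2)}\sum_yF(x_y)\longrightarrow R_{v_{h'}}L_{v_h}\int F\,d\mu .
\end{equation}
The left side is bounded over all levels.

Put $z_{tr}=d\log\theta/\ell$, $z_{lg}=d\log\theta/\ell'$ and $z_0=z_{tr}+z_{lg}$. Then
\[
\theta^{d(n+m)}(\rtr^{-2n}+\rlg^{-2m})^{-z/2}=e^{-(z-z_0)n\ell}\,g_z(m\ell'-n\ell),\qquad
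g_z(t)=\frac{e^{z_{lg}t}}{(1+e^{2t})^{z/2}} .
\]
For $z\ge z_0$ we have $g_z(t)\le\min(e^{z_{lg}t},e^{-z_{tr}t})$. So the row and column sums of these weights are bounded, uniformly in $z$. The function $\kappa(t)=\sum_{m\in\ZM}g_{z_0}(m\ell'-t)$ is continuous, positive and $\ell'$-periodic. Moreover $\sum_{m\ge1}g_z(m\ell'-n\ell)-\kappa(n\ell)\to0$ as $n\to\infty$ and $z\downarrow z_0$. The Abel means of an almost periodic sequence converge to its mean, so
\[
(z-z_0)\ell\sum_{n,m\ge1}e^{i(n-1)\alpha}e^{-(z-z_0)n\ell}g_z(m\ell'-n\ell)\longrightarrow\mean_n\bigl(e^{i(n-1)\alpha}\kappa(n\ell)\bigr).
\]
For $\alpha=0$ the limit is positive. Thus $z_0$ is the spectral dimension, and finitely many rows and columns carry no mass in the limit. This proves (i). Together with \eqref{eq-equi} it proves (ii) for continuous $F$, with
\[
\eta(\alpha)=\frac{\mean_n\bigl(e^{i(n-1)\alpha}\kappa(n\ell)\bigr)}{\mean_n\kappa(n\ell)} .
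\]
The case $\alpha=0$ identifies the image of $\Tt$, and (ii) extends to $L^1$ by density.

If $\alpha\notin2\pi\ZM$, subtracting $\min\kappa>0$ from $\kappa$ does not change the numerator. Hence $|\eta(\alpha)|<1$. The last claim follows by approximating $\kappa$ uniformly by trigonometric polynomials.
\end{proof}

Fix a limit state and let $f\in L^\infty(\Omega,\mu)$ act on $L^2(\Tt)$ as multiplication by $f(x_y)$. We have $\dtr(fg)=f\dtr g+g\dtr f+\rtr^n\,\dtr f\,\dtr g$, and similarly for $\dlg$. By Lemma~\ref{lem-state}(i) the last term vanishes. So
\[
\delta=(\dtr,\dlg):\Aa_0\to L^2(\Tt)\oplus L^2(\Tt)
\]
is a derivation. On a subspace where $Q$ is defined we have $Q(f,g)=\langle\delta f,\delta g\rangle$, and $Q$ is closable if and only if $\delta$ is.

By \eqref{eq-xy}, applying $\Phi$ to $x_y$ replaces the level $(n,m)$ by $(n+1,m-1)$, if $m>1$, and keeps the type and the path. Hence, for $f\in\Aa_0$ and $k\in\ZM$,
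\begin{equation}\label{eq-scale}
|\dtr(f\circ\Phi^k)|\le\rtr^{k}\sup_Y|\dtr f|,\qquad
|\dlg(f\circ\Phi^k)|\le\rlg^{-k}\sup_Y|\dlg f|
\end{equation}
wherever $\min(n,m)>|k|$, and so $\Tt$-almost everywhere.

\section{Pisot substitutions}\label{sec-pisot}

From now on $\theta$ is a Pisot number of degree $J>1$, and $K=\QM(\theta)$. Write $\theta_2=\rho e^{i\varphi}$ with $\rho=|\theta_2|$. We use the following known results.
\begin{itemize}
\item (Kenyon, see \cite[Section~5]{So07}.) There is a basis of $\RM^d$ in which $\Gamma_0\subset\ZM[\theta]^d$. We work in this basis.
\item (Solomyak \cite{So07}.) If $\beta\in\RM^d$ is an eigenvalue of the translation action on $L^2(\Omega,\mu)$, then $e^{2\pi i\theta^n\beta\cdot r}\to1$ for every return vector $r$.
\item (Pisot, see \cite[Chapter~VIII]{Ca}.) If $t\in\RM$ and $e^{2\pi i\theta^nt}\to1$, then $t\in K$.
\item (Smyth \cite{Sm}.) Two distinct conjugates of a Pisot number which have equal modulus are complex conjugate.
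\end{itemize}

\subsection{The maximal equicontinuous factor}

Let $\pp$ run over the places of $K$, finite or infinite, at which $|\theta|_\pp<1$. Set
\[
U=\RM^d,\qquad S=\prod_\pp K_\pp^d,\qquad G=U\times S ,
\]
and write $r\mapsto r^*$ for the diagonal map $K^d\to S$. Let $V$ be the factor of $S$ which belongs to $\theta_2$, and $r^\star$ the component of $r^*$ in $V$. Thus $V$ is $\RM^d$ or $\CM^d$, and $\theta$ acts on it as $\theta_2$. By Smyth's theorem, $\theta$ contracts every other archimedean factor of $S$ by a ratio smaller than $\rho$. By the product formula, it scales the Haar measure of $S$ by $\theta^{-d}$.

We recall two facts of algebraic number theory \cite[Chapter~IV]{We}. The ring $\Oo_K[\theta^{-1}]$ is a cocompact lattice in $\RM\times\prod_\pp K_\pp$. This product is self-dual by means of the standard character $\ee$, and the annihilator of the lattice is a fractional ideal of $\Oo_K[\theta^{-1}]$. At an archimedean place, $\ee(t)=e^{2\pi i\tr t}$, where $\tr t=t$ on $\RM$ and $\tr t=2\Re t$ on $\CM$.

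The $\ZM[\theta]$-module $\Gamma_0$ spans $\RM^d$, so it has finite index in $\Oo_K^d$. Hence $\Gamma=\bigcup_n\theta^{-n}\Gamma_0$ has finite index in $\Oo_K[\theta^{-1}]^d$. We view it as a cocompact lattice in $G$ by $r\mapsto(r,r^*)$. Let
\[
\hat E=G/\Gamma,\qquad E=\Gamma^\perp .
\]
Multiplication by $\theta$ is an automorphism of $\hat E$. We have $E\subset K^d$, and every element of $K^d$ has a positive integer multiple in $E$. A non-zero element of $K^d$ is non-zero at every place. So no non-trivial character of $\hat E$ is trivial on $U$ or on $V$, and both $U$ and $V$ have dense image in $\hat E$.

For $\xi=\eps_1\eps_2\cdots\in\Xi_v$ define $w(\xi)=-\sum_{k\ge1}\theta^{k-1}b_{\eps_k}^*\in S$. This map is continuous, and
\begin{equation}\label{eq-w}
w(\gamma\xi)=\theta^nw(\xi)-b_\gamma^*\qquad\text{for $\gamma$ of length $n$.}
\end{equation}

\begin{lemma}\label{lem-mef}
If $\xi\in\Xi_v$ and $\xi-r\in\Xi_{v'}$, then $w(\xi-r)=w(\xi)-r^*$. The formula $\hat\pi(\xi-u)=(u,w(\xi))+\Gamma$ defines a continuous surjection $\hat\pi:\Omega\to\hat E$ with
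\[
\hat\pi T_a=\hat\pi+(a,0),\qquad \hat\pi\Phi=\theta\hat\pi .
\]
The dynamical eigenfunctions are the multiples of $e_\beta=\ee(\beta\cdot\hat\pi)$, $\beta\in E$.
\end{lemma}

\begin{proof}
We know that $r\in\Gamma_0$. Write $\xi=\gamma\zeta$ and $\xi-r=\gamma'\zeta'$, with $\gamma$ and $\gamma'$ of length $n$. By \eqref{eq-rob}, $\zeta'=\zeta-r_n$, where $\theta^nr_n=r+b_\gamma-b_{\gamma'}$. The $r_n$ are bounded, so by finite local complexity they take finitely many values in $\Gamma_0$. Hence $(\theta^nr_n)^*\to0$, which is the first claim.

It follows that $\hat\pi$ is well defined, with $u$ ranging over all of $\RM^d$, and that it is equivariant. It is continuous on each compact set $t_v\times\Xi_v$, hence on $\Omega$. Its image is compact and dense. The identity $\hat\pi\Phi=\theta\hat\pi$ follows from \eqref{eq-rob} and \eqref{eq-w}.

Clearly $e_\beta$ is an eigenfunction with eigenvalue $\beta$. Conversely, let $\beta$ be an eigenvalue. By the theorems of Solomyak and Pisot, $\beta\in K^d$. So the character $r\mapsto\ee(\beta\cdot r)$ of $\Gamma$, taken with the diagonal embedding, is trivial on $N\Gamma$ for some $N\ge1$. Since $\theta$ permutes the finite group $\Gamma/N\Gamma$, the sequence $\ee(\beta\cdot\theta^nr)$ is periodic in $n$. It tends to $1$, by Solomyak's theorem and because $\theta$ contracts $S$. So it is constant and $\beta\in E$. Eigenvalues are simple by ergodicity.
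\end{proof}

\subsection{Windows}

The compact sets $W_v=w(\Xi_v)\subset S$ are the \emph{windows}. The next lemma is the usual measure counting argument for Rauzy fractals, compare \cite{SW,MT}.

\begin{lemma}\label{lem-win}
The Haar measure $|\cdot|$ of $S$ can be normalized so that each $w:(\Xi_v,\nu)\to W_v$ is an isomorphism of measure spaces. The boundary of $W_v$ is a null set.
\end{lemma}

\begin{proof}
Since $\hat\pi$ is onto, countably many translates of the sets $t_v\times W_v$ cover $G$. By Baire's theorem some window has an interior point. By \eqref{eq-w},
\[
W_v=\bigcup_{\eps:v\to v'}(\theta W_{v'}-b_\eps^*).
\]
So all windows have interior points, and $|W_v|\le\theta^{-d}\sum_{v'}A_{vv'}|W_{v'}|$. Pairing with the positive eigenvector $L$ shows that equality holds for every $v$. We may therefore normalize $|W_v|=R_v$.

Then $|w[\gamma]|=\nu[\gamma]$ for every cylinder, and the images of distinct cylinders of $\Xi_v$ of equal length meet in null sets. Thus almost every point of $W_v$ has a single preimage, and $w^{-1}$ carries the Haar measure to $\nu$.

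Finally, $w$ maps some cylinder $[\gamma_0]$ into the interior of its window. By \eqref{eq-w} it then maps every path containing $\gamma_0$ to an interior point. Almost every path contains $\gamma_0$, because $\nu$ comes from a primitive Markov chain.
\end{proof}

Up to null sets we now identify $(\Omega,\mu)$ with the disjoint union of the sets $t_v\times W_v\subset G$, equipped with Haar measure. In the coordinates $(v,u,s)$, the map $\hat\pi$ is reduction modulo $\Gamma$, and
\begin{equation}\label{eq-Phi}
\Phi(v',u,s)=(v,\theta u-b_\eps,\theta s-b_\eps^*).
\end{equation}
The edge $\eps:v\to v'$ is determined by $\theta u\in t_v+b_\eps$. In particular it does not depend on $s$.

The image of $\mu$ on $\hat E$ is invariant under $U$, so it is the Haar measure. Its density is also proportional to the number of preimages. Hence almost all fibres of $\hat\pi$ have the same finite cardinality $c$, which is the coincidence rank of \cite{BKe}. The orthogonal projection $P$ onto the closed span of the eigenfunctions is
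\[
Pf(x)=\frac1c\sum_{\hat\pi x'=\hat\pi x}f(x').
\]
The spectrum is pure discrete if and only if $c=1$.

A \emph{sheet} is a measurable set which meets almost every fibre in exactly one point. We fix a partition of $\Omega$, modulo null sets, into sheets $\Omega_1,\dots,\Omega_c$. The maps $\Phi^{\pm1}$ take sheets to sheets, and
\begin{equation}\label{eq-sheet}
\|Pf\|_2^2=\frac1c\|f\|_2^2\qquad\text{if $f$ vanishes outside a sheet.}
\end{equation}

\subsection{The stable flow}

Identities between measurable transformations are understood almost everywhere.

\begin{proposi}\label{prop-flow}
There are measure preserving transformations $\Psi_s$ of $\Omega$, $s\in S$, jointly measurable in $(s,x)$, which define a strongly continuous unitary representation of $S$ and satisfy:
\begin{enumerate}[(i)]
\item $\Psi_s(v,u,s')=(v,u,s'+s)$ whenever $s'+s\in W_v$;
\item $\hat\pi\Psi_s=\hat\pi+(0,s)$ and $\Phi\Psi_s=\Psi_{\theta s}\Phi$;
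\item the action of the subgroup $V$ is ergodic.
\end{enumerate}
\end{proposi}

\begin{proof}
Let $\Psi^0_s$ be the partial map in (i) and $O_s$ its domain. It is injective and measure preserving, and $\mu(O_s)\to1$ as $s\to0$. By \eqref{eq-Phi}, $\Phi(O_s)\subset O_{\theta s}$ and $\Phi\Psi^0_s=\Psi^0_{\theta s}\Phi$ on $O_s$. So the partial maps $\Phi^{-n}\Psi^0_{\theta^ns}\Phi^n$ extend one another, and the measures of their domains tend to $1$. Let $\Psi_s$ be their union. It is jointly measurable, preserves $\mu$, and satisfies (i) and (ii).

We have $\Psi^0_s\Psi^0_{s'}=\Psi^0_{s+s'}$ on $O_{s'}\cap O_{s+s'}$. Apply this to $\theta^ns$ and $\theta^ns'$, conjugate by $\Phi^n$ and let $n\to\infty$. This gives the group law. Strong continuity follows from (i), from $\mu(O_s)\to1$, and from the continuity of translation in $L^2(S)$.

Let $B$ be a $V$-invariant set. By (ii), $P$ commutes with the flow. Since $V$ is dense in $\hat E$, the function $P1_B$ is constant, and so $\mu(B)\in\frac1c\ZM$. There are therefore only finitely many $V$-invariant sets modulo null sets. The map $\Phi$ permutes them and is mixing, so they are all trivial.
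\end{proof}

\section{Dirichlet forms}\label{sec-forms}

We now fix $\rtr=\rho$ and $\rlg=\theta^{-1}$.

\subsection{The Sobolev energy}

For $s\in V$ and $a\in U$, let $\partial_s$ and $\partial_a$ be the skew-adjoint generators of the groups $f\mapsto f\circ\Psi_{ts}$ and $f\mapsto f\circ T_{ta}$. Let $H^1$ be the intersection of all their domains. For $f\in H^1$, the gradients $\nabla_{tr}f:s\mapsto\partial_sf$ and $\nabla_{lg}f:a\mapsto\partial_af$ are square integrable fields of real-linear maps $V\to\CM$ and $U\to\CM$. The operator $\nabla=(\nabla_{tr},\nabla_{lg})$ is closed and commutes with $P$. On $H^1\cap L^\infty$ it satisfies the Leibniz rule.

The rescaled displacements along the two edges of $y\in Y$ are the bounded functions
\[
\omega_{tr}(y)=-\rho^{-1}e^{i(n-1)\varphi}r_h^\star\in V,\qquad \omega_{lg}(y)=\theta a_{h'}\in U .
\]
For a real-linear $\phi$ on $V$ put $q_{tr}(\phi)=\int|\phi(\omega_{tr})|^2d\Tt$, and define $q_{lg}$ in the same way. Write
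\[
\eta=\eta(2\varphi)=|\eta|e^{2i\sigma},\qquad s_h=e^{i\sigma}r_h^\star .
\]
If $\theta_2$ is real, then $\eta=1$ and we take $\sigma=0$. By Lemma~\ref{lem-state}, the function $e^{2i((n-1)\varphi-\sigma)}$ has average $|\eta|$ on each type. Expanding $\omega_{tr}$ along $s_h$ and $is_h$ therefore gives
\begin{align}
q_{tr}(\phi)&=\rho^{-2}\sum_{h\in\Hh_{tr}}p_h\Bigl(\frac{1+|\eta|}2|\phi(s_h)|^2+\frac{1-|\eta|}2|\phi(is_h)|^2\Bigr),\label{eq-qtr}\\
q_{lg}(\phi)&=\theta^2\sum_{h'\in\Hh_{lg}}p_{h'}|\phi(a_{h'})|^2 .\label{eq-qlg}
\end{align}
The term with $is_h$ is absent if $\theta_2$ is real. Neither form depends on the limit state.

Both forms are positive definite. Indeed the $a_{h'}$ span $U$. The $r_h$ contain a $K$-basis of $K^d$, so the $s_h$ span $V$ over $\RM$ or $\CM$ respectively. In the complex case we have $|\eta|<1$, even if there is resonance. It follows that
\[
\Ee(f,f)=\int_\Omega\bigl(q_{tr}(\nabla_{tr}f)+q_{lg}(\nabla_{lg}f)\bigr)\,d\mu
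\]
is a closed form on $H^1$.

Give the fields $\phi$ of real-linear maps $V\to\CM$ the norm $(\int q_{tr}(\phi)d\mu)^{1/2}$. By Lemma~\ref{lem-state}(ii), $x_y$ and $\omega_{tr}(y)$ are independent under $\Tt$. Hence
\[
(j_{tr}\phi)(y)=\phi(x_y)\bigl(\omega_{tr}(y)\bigr)
\]
defines an isometry into $L^2(\Tt)$ which commutes with the action of $L^\infty(\Omega,\mu)$. It is also bounded for the $L^1$-norms, since $\omega_{tr}$ is bounded. So $j_{tr}^*$ commutes with $L^\infty(\Omega,\mu)$, is bounded for the $L^\infty$-norms, and satisfies $j_{tr}^*j_{tr}=1$. Define $j_{lg}$ in the same way, and put $j=j_{tr}\oplus j_{lg}$.

\subsection{An admissible algebra}

Call $f$ \emph{differentiable} if $f\in\Aa_0\cap H^1$ and $\delta f=j\nabla f$ for every limit state. Define
\[
\Cc=\{f:\ f\circ\Phi^k\text{ is differentiable for all }k\in\ZM\}.
\]

A function on $G$ is called smooth if it is $C^\infty$ in the archimedean variables and invariant under an open subgroup in the others. Let $F$ be smooth, with compact support in the interior of $t_v\times W_v$. The associated \emph{bump function} on $\Omega$ equals $F(u,w(\xi))$ at $\xi-u$, for $(u,\xi)\in t_v\times\Xi_v$, and vanishes elsewhere. A \emph{test function} is a linear combination of eigenfunctions and of functions $f\circ\Phi^k$, with $f$ a bump function and $k\in\ZM$.

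\begin{proposi}\label{prop-exist}
The algebra $\Cc$ contains the test functions and is admissible. On it, $Q=\Ee$.
\end{proposi}

\begin{proof}
Since $\delta$ and $j\nabla$ are derivations, $\Cc$ is a $*$-algebra. It is invariant under $\Phi^{\pm1}$ by definition. For $f,g\in\Cc$, every limit state gives $\langle\delta f,\delta g\rangle=\Ee(f,g)$. So the limit \eqref{eq-Q} exists and equals $\Ee(f,g)$. A restriction of a closed form is closable. The bump functions span a dense subspace of $L^2$, since tiles and windows have null boundaries. It remains to show that test functions are differentiable.

A bump function is continuous. For small $a$ and $s$, composing it with $T_a$ or $\Psi_s$ just translates $F$. So it lies in $H^1$, and its derivatives are the bump functions of the derivatives of $F$. Together with the commutation rules for $\Phi$, this shows that test functions lie in $H^1$ and that their derivatives are again test functions.

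Let $f$ be a test function. By \eqref{eq-rob} and \eqref{eq-w} there is a $k$ such that, on each cell of order $k$, we have $f(\xi-u)=F'(u,w(\xi))$ with $F'$ smooth. On that cell the continuous field $\nabla f$ is given by the derivatives of $F'$ along $V$ and $U$.

For $n>k$, the two points in the definition of $\dtr f(y)$ lie in a common cell. They have the same coordinate $u$. By Lemma~\ref{lem-mef}, their coordinates in $S$ differ by $-\theta^{n-1}r_h^*$. The component of this vector in $V$ is $\rho^n\omega_{tr}(y)$. Its other archimedean components are $o(\rho^n)$. Its non-archimedean components tend to $0$, so for large $n$ they do not affect $F'$. Taylor's formula gives
\[
\dtr f(y)=\nabla_{tr}f(x_y)\bigl(\omega_{tr}(y)\bigr)+o(1)\qquad(n\to\infty),
\]
uniformly in $y$. In the same way, $\dlg f(y)=\nabla_{lg}f(x_y)(\omega_{lg}(y))+o(1)$ uniformly as $m\to\infty$. So $\dtr f$ and $\dlg f$ are bounded, and $\delta f=j\nabla f$ by Lemma~\ref{lem-state}(i).
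\end{proof}

\subsection{Maximality}

Let $\Dd$ be any admissible algebra, and fix a limit state. A function in $\Aa_0$ may jump along the orbits of the stable flow, and $Q$ does not see such jumps. We first show that closability and self-similarity exclude them.

\begin{proposi}\label{prop-sob}
Every $f\in\Dd$ lies in $H^1$ and has bounded gradient.
\end{proposi}

\begin{proof}
Fix $s\in V$. We construct a candidate for $\partial_s$ on $\Dd$, and then identify it.

\emph{Step 1: a derivation.} For $k\ge0$ and $f\in\Dd$ set
\[
X_kf=\Bigl[\bigl(j_{tr}^*\dtr(f\circ\Phi^{-k})\bigr)(\theta_2^ks)\Bigr]\circ\Phi^k .
\]
Each $X_k$ is a derivation $\Dd\to L^\infty(\Omega,\mu)$. Since $e_\beta\circ\Phi^{-k}$ is differentiable and $\Phi^k\Psi_s=\Psi_{\theta_2^ks}\Phi^k$, we have $X_ke_\beta=\partial_se_\beta$. By \eqref{eq-scale} there is a constant $C_f$ such that $\|X_k(f\circ\Phi^l)\|_\infty\le C_f\rho^l$ for all $k,l\ge0$.

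Let $Xf$ be the weak-$*$ limit of $X_kf$ along a fixed free ultrafilter. Then $X:\Dd\to L^\infty$ is a derivation, and
\begin{equation}\label{eq-X}
Xe_\beta=\partial_se_\beta,\qquad \|X(f\circ\Phi^l)\|_\infty\le C_f\rho^l .
\end{equation}

\emph{Step 2: integration by parts.} The functions $f_k=\rho^kf\circ\Phi^{-k}$ belong to $\Dd$ and tend to $0$ uniformly. By \eqref{eq-scale}, the sequence $\delta f_k$ is bounded. The graph of the closure of $\delta|_\Dd$ is weakly closed, so $\delta f_k\to0$ weakly. Hence
\[
\int X_kf\,d\mu=\Bigl(\int j_{tr}^*\dtr f_k\,d\mu\Bigr)(e^{ik\varphi}s)\longrightarrow0 .
\]
Thus $\int Xf\,d\mu=0$ for all $f\in\Dd$.

Apply this to $f\bar e_\beta$. If $\partial_se_\beta=i\lambda e_\beta$, we get $\langle e_\beta,Xf\rangle=i\lambda\langle e_\beta,f\rangle$. Fix $t\in\RM$ and put
\[
\mathsf R(f)=f\circ\Psi_{ts}-f-\int_0^t(Xf)\circ\Psi_{t's}\,dt'\ \in L^\infty(\Omega,\mu).
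\]
The last identity shows that $\mathsf R(f)$ is orthogonal to every $e_\beta$. So $P\,\mathsf R(f)=0$ for all $f\in\Dd$.

\emph{Step 3: separating the sheets.} Let $g\in\Dd$ and $g_l=g\circ\Phi^l$. As $l\to\infty$ we have $\|Xg_l\|_\infty\to0$ by \eqref{eq-X}. Also
\[
\|g_l\circ\Psi_{t's}-g_l\|_2=\|g\circ\Psi_{t'\theta_2^ls}-g\|_2\longrightarrow0 ,
\]
uniformly for $|t'|\le|t|$. By the Leibniz rule, $\|\mathsf R(fg_l)-\mathsf R(f)g_l\|_2\to0$. Since $P\,\mathsf R(fg_l)=0$, we obtain
\[
\bigl\|P\bigl(\mathsf R(f)\cdot g\circ\Phi^l\bigr)\bigr\|_2\longrightarrow0 .
\]
The function $\mathsf R(f)$ is bounded and $\Dd$ is dense, so this holds for every $g\in L^2$. Take for $g$ the indicator functions of $\Omega_1,\dots,\Omega_c$. By \eqref{eq-sheet},
\[
\frac1c\|\mathsf R(f)\|_2^2=\sum_{i=1}^c\bigl\|P\bigl(\mathsf R(f)\,1_{\Phi^{-l}\Omega_i}\bigr)\bigr\|_2^2\longrightarrow0 .
\]
So $\mathsf R(f)=0$ for every $t$. This says that $f$ is in the domain of $\partial_s$, with $\partial_sf=Xf\in L^\infty$.

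For $a\in U$, repeat the three steps with $\Phi$, $\theta_2$, $\Psi_s$, $\dtr$, $j_{tr}$ replaced by $\Phi^{-1}$, $\theta^{-1}$, $T_a$, $\dlg$, $j_{lg}$. Now $f_k=\theta^{-k}f\circ\Phi^k$, and \eqref{eq-scale} again gives the bounds which are needed.
\end{proof}

It remains to show that $\delta f$ sees nothing but the gradient of $f$. The point is that $f$ satisfies a polynomial equation whose coefficients are functions on $\hat E$.

\begin{proposi}\label{prop-max}
Every $f\in\Dd$ satisfies $\delta f=j\nabla f$. Consequently $\Dd\subset\Cc$.
\end{proposi}

\begin{proof}
Let $\bar\delta$ be the closure of $\delta|_\Dd$. Let $\Ll$ be the algebra of all $g\in H^1$ such that $Pg=g$ and $g$ and $\nabla g$ are bounded. The $e_\beta$ are joint eigenvectors of all the derivatives. So the partial sums $g_l$ of the Fourier series of $g\in\Ll$ converge to $g$ in $H^1$. For $f\in\Dd$ we have $g_lf\in\Dd$, and
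\[
\delta(g_lf)=g_l\,\delta f+f\,j\nabla g_l\longrightarrow g\,\delta f+f\,j\nabla g
\]
in $L^2$, because $f$ and $\delta f$ are bounded. So the algebra $\Bb$ spanned by the products $gf$ lies in the domain of $\bar\delta$, and $\bar\delta$ is a derivation on it. By Proposition~\ref{prop-sob}, $\Bb\subset H^1$. Thus $N=\bar\delta-j\nabla$ is a derivation on $\Bb$ which vanishes on $\Ll$.

We claim that
\begin{equation}\label{eq-local}
1_{\{F=0\}}\,NF=0\qquad\text{for every real }F\in\Bb .
\end{equation}
This is the standard locality argument for closed derivations, compare \cite{BH}. We may assume $|F|\le1$. The polynomials $\psi_l(t)=t(1-t^2)^l$ tend to $0$ uniformly on $[-1,1]$. Their derivatives are uniformly bounded there and tend pointwise to $1_{\{0\}}$. So $\psi_l(F)\to0$, while $\bar\delta\psi_l(F)\to1_{\{F=0\}}\bar\delta F$ and $\nabla\psi_l(F)\to1_{\{F=0\}}\nabla F$. Both limits vanish because $\bar\delta$ and $\nabla$ are closed. This proves \eqref{eq-local}.

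Now let $f\in\Dd$ be real, and consider the polynomial in $t$
\[
\Pi(x,t)=\prod_{\hat\pi x'=\hat\pi x}\bigl(t-f(x')\bigr).
\]
Its coefficients are polynomials in the power sums $c\,P(f^k)$. These belong to $\Ll$ by Proposition~\ref{prop-sob}. Hence the functions $F_k(x)=(\partial_t^k\Pi)(x,f(x))$ belong to $\Bb$, and $NF_k=F_{k+1}Nf$. By \eqref{eq-local}, $Nf$ vanishes over the set $\{F_k=0,\ F_{k+1}\ne0\}$. Since $F_0=0$ and $F_c=c!$, these sets cover $\Omega$ for $0\le k<c$. So $Nf=0$.

As $\Dd$ is a $*$-algebra, the same holds for complex $f$. The limit state was arbitrary, so all elements of $\Dd$ are differentiable. Since $\Dd$ is invariant under $\Phi^{\pm1}$, we conclude that $\Dd\subset\Cc$.
\end{proof}

\subsection{Main result}

The operators which correspond to \eqref{eq-qtr} and \eqref{eq-qlg} are
\[
\Delta_{tr}=\rho^{-2}\sum_{h\in\Hh_{tr}}p_h\Bigl(\frac{1+|\eta|}2\,\partial_{s_h}^2+\frac{1-|\eta|}2\,\partial_{is_h}^2\Bigr),\qquad
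\Delta_{lg}=\theta^2\sum_{h'\in\Hh_{lg}}p_{h'}\,\partial_{a_{h'}}^2 .
\]
For $\beta\in E$, let $z_h(\beta)=\beta^\star\cdot r_h^\star$. This is the image of $\beta\cdot r_h\in K$ under $\theta\mapsto\theta_2$. Put $\lambda(\beta)=\lambda_{tr}(\beta)+\lambda_{lg}(\beta)$, where
\begin{align*}
\lambda_{lg}(\beta)&=4\pi^2\theta^2\sum_{h'}p_{h'}(\beta\cdot a_{h'})^2,\\
\lambda_{tr}(\beta)&=4\pi^2\rho^{-2}\sum_hp_h\times
\begin{cases}
z_h(\beta)^2&\text{if $\theta_2$ is real,}\\
2|z_h(\beta)|^2+2\Re\bigl(\eta\,z_h(\beta)^2\bigr)&\text{otherwise.}
\end{cases}
\end{align*}

\begin{theo}\label{thm-main}
Let $\Phi$ be a substitution of $\RM^d$ as in Section~\ref{sec-prelim} whose dilation factor $\theta$ is an irrational Pisot number. Set $\rtr=|\theta_2|$ and $\rlg=\theta^{-1}$.
\begin{enumerate}[(i)]
\item The algebra $\Cc$ is admissible and contains every admissible algebra.
\item One has $\Cc\subset H^1$ and $Q=\Ee$ on $\Cc$. The closure $\bar Q$ of this form is a Dirichlet form on $L^2(\Omega,\mu)$ which vanishes only on the constants.
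\item The generator $\Delta\le0$ of $\bar Q$ equals $\Delta_{tr}+\Delta_{lg}$ on the test functions. In particular $\Delta e_\beta=-\lambda(\beta)e_\beta$ for all $\beta\in E$.
\item If the spectrum is pure discrete, then the closure of $Q$ on every admissible algebra is $(\Ee,H^1)$, and the span of the eigenfunctions is a core.
\end{enumerate}
\end{theo}

\begin{proof}
Part (i) and the first sentence of (ii) are Propositions~\ref{prop-exist} and~\ref{prop-max}.

Let $f\in\Cc$ be real and let $\psi\in C^1(\RM)$ satisfy $|\psi'|\le1$. Approximate $\psi$ by polynomials in the $C^1$-norm on an interval containing the range of $f$. This shows that $\psi(f)$ is in the domain of $\bar Q$, with gradient $\psi'(f)\nabla f$. So its energy is at most that of $f$. By lower semicontinuity this extends to all real $f$ in the domain of $\bar Q$, which is the Markov property. A function of zero energy is translation invariant, hence constant.

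Let $f$ be a test function and $g\in H^1$. Skew-adjointness of the derivatives gives $\Ee(g,f)=-\langle g,(\Delta_{tr}+\Delta_{lg})f\rangle$. Moreover $\partial_ae_\beta=2\pi i(\beta\cdot a)e_\beta$ and $\partial_se_\beta=2\pi i\tr(\beta^\star\cdot s)e_\beta$. This proves (iii).

If $c=1$, the Fourier series of every $f\in H^1$ converges in $H^1$. Every admissible algebra lies between the span of the eigenfunctions and $H^1$, so (iv) follows.
\end{proof}

For $c>1$ the theorem identifies the domain of $\bar Q$ as the closure of $\Cc$ in $H^1$. We do not claim that this closure is always all of $H^1$.

\begin{rem}\label{rem-4exp}
If $\theta_2$ is real, (B) is empty. Otherwise (B) implies $\eta=0$, by Lemma~\ref{lem-state}. Suppose that (B) fails, so that $2\varphi\in2\pi kt+2\pi\ZM$ with $k\in\ZM$ and $t=\log\rho/\log\theta$. The number $e^{2i\varphi}=\theta_2/\bar\theta_2$ is not a root of unity, since otherwise a Galois conjugation would give $\theta$ a second conjugate of modulus $\theta$. So $k\neq0$ and $t$ is irrational. The pairs $(1,t)$ and $(\log\theta,2\pi ik)$ then have four algebraic exponentials, contrary to the four exponentials conjecture. Thus one expects $\eta=0$ whenever $\theta_2$ is not real. Our proofs do not depend on this.
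\end{rem}

\begin{rem}
Under (A) and (B), parts (iii) and (iv) recover \cite[Theorem~4.12]{KS}, with three differences in the formulas. The factors $\rho^{-2}$ and $\theta^2$ appear because $r_h$ and $a_{h'}$ are the displacements at level one. The transversal weight $p_h$ is proportional to a volume, in agreement with the constant $c_{tr}$ of \cite{KS}, whereas the statement there displays a frequency. For non-real $\theta_2$, our term $2|z_h(\beta)|^2$ agrees with the computation in \cite[Section~4.7]{KS}, whereas the statement there displays $(2\Re z_h(\beta))^2$.
\end{rem}

\begin{rem}
The scales \eqref{eq-par} are the only ones for which both parts of $Q$ are non-zero on an admissible algebra. If one of them is smaller, the non-constant eigenfunctions are not in $\Aa_0$, as in \cite[Section~4.7]{KS}. Suppose that neither is smaller and that $\rtr>|\theta_2|$. Taylor's formula then gives $\dtr f=0$ in $L^2(\Tt)$ for test functions. The proofs above apply with $V$ replaced by $\{0\}$, and show that $Q_{tr}=0$ on every admissible algebra. Likewise $Q_{lg}=0$ if $\rlg>\theta^{-1}$.
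\end{rem}

\section{The Laplacian and the dynamical spectrum}\label{sec-laplace}

Consider a Dirichlet form on $L^2(\Omega,\mu)$ whose semigroup $M_t$ satisfies
\begin{equation}\label{eq-lift}
M_te_\beta=e^{-t\lambda(\beta)}e_\beta\qquad(\beta\in E).
\end{equation}
The form $\bar Q$ is an example. Define a probability measure $\mm_t$ on $\Omega\times\Omega$ by
\[
\int f(x)g(x')\,d\mm_t=\int f\,M_tg\,d\mu .
\]
Both of its marginals are $\mu$. By strong continuity,
\begin{equation}\label{eq-diag}
\int|g(x)-g(x')|^2\,d\mm_t\longrightarrow0\qquad(t\to0)
\end{equation}
for every $g\in L^2$. Let $\Nn_t$ be the non-degenerate Gaussian measure on $U\times V$ with characteristic function $e^{-t(q_{lg}+q_{tr})}$. Comparing Fourier coefficients in \eqref{eq-lift}, we see that the law of $\hat\pi x'-\hat\pi x$ under $\mm_t$ is the image of $\Nn_t$ in $\hat E$.

\subsection{Translation invariance}

\begin{theo}\label{thm-inv}
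In the situation of Theorem~\ref{thm-main}, the following are equivalent.
\begin{enumerate}[(i)]
\item The translation action has pure discrete spectrum.
\item The form $\bar Q$ is translation invariant.
\item Some translation invariant Dirichlet form on $L^2(\Omega,\mu)$ has the eigenfunctions in its domain and agrees with $Q$ on them.
\item The maps $\Psi_s$, $s\in V$, commute with all translations.
\end{enumerate}
\end{theo}

\begin{proof}
If (i) holds, then $\Delta$ is diagonal in the basis $(e_\beta)$, which gives (ii). Clearly (ii) implies (iii).

(iii)$\Rightarrow$(iv). The semigroup of the form commutes with translations, and the dynamical eigenvalues are simple. So \eqref{eq-lift} holds, and $\mm_t$ is invariant under all $T_u\times T_u$.

Take random variables $(x,x')$ with law $\mm_t$ and $(a,s)$ with law $\Nn_t$. Couple them so that $\hat\pi x'-\hat\pi x=(a,s)+\Gamma$, conditionally independently over this common value. The joint law is invariant under $(x,x')\mapsto(T_ux,T_ux')$. Since $\mu$ is ergodic, $(a,s)$ is independent of $x$, and also independent of $x'$.

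Hence $\Psi_sx$ and $T_{-a}x'$ both have law $\mu$, and they lie in the same fibre of $\hat\pi$. Let $g$ be the indicator function of a sheet $\Omega_i$. By \eqref{eq-diag} and the strong continuity of the two actions, the three differences
\[
g(\Psi_sx)-g(x),\qquad g(x)-g(x'),\qquad g(x')-g(T_{-a}x')
\]
tend to $0$ in mean square as $t\to0$. Two points in the same fibre and the same sheet coincide, so
\[
\epsilon(t):=\operatorname{Prob}(\Psi_sx\ne T_{-a}x')\longrightarrow0 .
\]
By invariance, $\operatorname{Prob}(\Psi_sT_ux\ne T_uT_{-a}x')=\epsilon(t)$ for every $u\in U$. Put $\Lambda(u,s)=\mu\{x:\Psi_sT_ux\ne T_u\Psi_sx\}$. We have shown that
\[
\sup_{u\in U}\int\Lambda(u,s)\,d\Nn_t(a,s)\le2\epsilon(t).
\]
Conjugation by $\Phi$ gives $\Lambda(\theta u,\theta_2s)=\Lambda(u,s)$. Taking $t=\rho^{2k}$ and using Gaussian scaling, we obtain for fixed $u$
\[
\int\Lambda(u,e^{-ik\varphi}s)\,d\Nn_1=\int\Lambda(\theta^ku,\rho^ks)\,d\Nn_1\le2\epsilon(\rho^{2k})\longrightarrow0 .
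\]
The density of the marginal of $\Nn_1$ on $V$ is bounded below on every ball centred at $0$, and these balls are invariant under $s\mapsto e^{-ik\varphi}s$. So $\Lambda(u,s)=0$ for almost every $s\in V$. The set of such $s$ is a subgroup, so it is all of $V$.

(iv)$\Rightarrow$(i). Let $r$ be a return vector. For some $v$, the set of $\xi\in\Xi_v$ with $\xi-r\in\Xi_v$ is open and non-empty. By Lemma~\ref{lem-mef} and Proposition~\ref{prop-flow}(i), the map $\Psi_{r^*}T_r$ fixes $\xi-u$ for almost all such $\xi$ and almost all $u\in t_v$. So its fixed set has positive measure. By (iv) this set is invariant under the action of $V$, which is ergodic. Hence $\Psi_{r^*}T_r$ is the identity.

This extends to all $r\in\Gamma_0$ and, by conjugation with $\Phi$, to all $r\in\Gamma$. In particular $T_r=\Psi_{-r^*}$ commutes with every $\Psi_s$, $s\in S$. The group $\Gamma$ is dense in $U$, so by strong continuity all translations do. Therefore $(u,s)\mapsto T_u\Psi_s$ defines a continuous unitary representation of the compact abelian group $G/\Gamma$. It is a direct sum of characters, which gives (i).
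\end{proof}

\subsection{Weyl law}

By Smyth's theorem, $V=S$ if and only if $\theta$ is a quadratic unit or a cubic unit with non-real conjugates. This is exactly the case in which the directions $U\times V$ of the Laplacian fill out $\hat E$.

\begin{theo}\label{thm-weyl}
If $V\ne S$, the spectrum of $-\Delta$ is $[0,\infty)$. If $V=S$, then $\Delta$ has compact resolvent, and the number $N(\lambda)$ of eigenvalues of $-\Delta$ in $[0,\lambda]$, counted with multiplicity, satisfies
\[
N(\lambda)\sim c\cdot\#\{\beta\in E:\lambda(\beta)\le\lambda\}\qquad(\lambda\to\infty).
\]
The right side is asymptotic to a positive multiple of $\lambda^{dJ/2}$.
\end{theo}

\begin{proof}
Suppose $V\ne S$. A non-zero element of $\Gamma$ is non-zero at every place, so the map $U\times V\to\hat E$ is injective. By duality, the pairs $(\beta,\beta^\star)$, $\beta\in E$, are dense in the dual of $U\times V$. So the eigenvalues $\lambda(\beta)$ are dense in $[0,\infty)$.

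Suppose $V=S$. Then $\hat E$ is a torus of dimension $dJ$, and $\lambda(\beta)$ is a positive definite quadratic form on the lattice $E$. So $Z(t)=\sum_\beta e^{-t\lambda(\beta)}$ is asymptotic to a positive multiple of $t^{-dJ/2}$ as $t\to0$. Put
\[
\hk_t(x,x')=\sum_{\beta\in E}e^{-t\lambda(\beta)}e_\beta(x)\overline{e_\beta(x')} .
\]
This is the density of the image of $\Nn_t$, evaluated at $\hat\pi x'-\hat\pi x$. Taking $M_t=e^{t\Delta}$, we therefore have
\[
0\le\hk_t\le Z(t),\qquad \int\hk_t\,d\mm_t=\iint\hk_t^2\,d\mu\,d\mu=Z(2t).
\]

If $g\ge0$, then $g\le c\,Pg$, and so $M_tg\le c\,M_tPg$. The operator $M_tP$ has kernel $\hk_t$. Hence $\mm_t$ has a density $k_t\le c\,\hk_t$ with respect to $\mu\otimes\mu$, and
\[
\TR M_{2t}=\iint k_t^2\,d\mu\,d\mu\le c\int\hk_t\,d\mm_t=c\,Z(2t).
\]
In particular the resolvent is compact.

For the lower bound let $\Sigma=\bigcup_i\Omega_i\times\Omega_i$. By \eqref{eq-diag}, $\mm_t(\Sigma)\to1$. The ratio $Z(t)/Z(2t)$ is bounded, so
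\[
\iint_\Sigma k_t\hk_t\,d\mu\,d\mu\ge Z(2t)-Z(t)\bigl(1-\mm_t(\Sigma)\bigr)=(1-o(1))\,Z(2t).
\]
The restriction of $\mu$ to a sheet projects to $1/c$ times the Haar measure. Hence $\iint_\Sigma\hk_t^2\,d\mu\,d\mu=Z(2t)/c$. The Cauchy--Schwarz inequality now gives $\TR M_{2t}\ge(1-o(1))\,c\,Z(2t)$. Thus $\TR e^{t\Delta}\sim c\,Z(t)$, and Karamata's Tauberian theorem completes the proof.
\end{proof}

\paragraph{Example.}
The twisted Fibonacci substitution
\[
a\mapsto ab,\qquad \bar a\mapsto\bar a\bar b,\qquad b\mapsto\bar a,\qquad \bar b\mapsto a
\]
has the golden mean as dilation factor and has $c=2$ \cite{BFG}. It violates (A). After collaring and passing to a power, Theorem~\ref{thm-main} gives a Laplacian on its tiling space. This Laplacian has compact resolvent, although the translation action has a continuous spectral component. It does not commute with translations, and asymptotically one half of its eigenvalues come from dynamical eigenfunctions.

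\end{document}
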